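\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\fp}{{\mathfrak p}}

\title[Free but not recursively free arrangements of each rank]
{The smallest arrangements of each rank which are free but not recursively free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe, Kawanoue and Nozawa proved that a free but not recursively free
arrangement in $\bC^3$ needs $13$ planes, and that $13$ suffice.

We solve the same problem in every rank. For each $\ell\geq3$, the least
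cardinality of an irreducible complex arrangement of rank $\ell$ which is
free but not recursively free is $2\ell+7$. Below this bound, an
irreducible free arrangement is inductively free unless it has a
localization equal to one of three explicit arrangements of rank three.
For $\ell\geq4$, every cardinality from $2\ell+7$ on is attained by a free
but not recursively free irreducible arrangement.
\end{abstract}
\maketitle

\section{Introduction}

Terao's addition-deletion theorem is the basic device for producing free
hyperplane arrangements. Those which it produces from the empty
arrangement are called \emph{recursively free}, and those which need
additions only are called \emph{inductively free}. Cuntz and Hoge
\cite{CH} discovered that some free arrangements are out of its reach. One
would then like to know how small such an arrangement can be.

In $\bC^3$ the answer is $13$. Abe, Kawanoue and Nozawa \cite{AKN} and,
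independently, Cuntz \cite{C} found an example of this size; the two papers
were merged into \cite{ACKN}. Minimality was proved in \cite{AKN} by
showing that a free arrangement of at most $12$ planes is inductively free
or linearly equivalent to one of the following three recursively free
arrangements, which we call \emph{exceptional}.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item The dual Hesse arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$, with
exponents $(1,4,4)$.
\item The pentagonal arrangement, that is, the cone over the sides and
diagonals of a regular pentagon, with exponents $(1,5,5)$.
\item The monomial arrangement $(x^4-y^4)(y^4-z^4)(z^4-x^4)=0$, with
exponents $(1,5,6)$.
\end{enumerate}

Much less is known in higher rank. Large examples which are not
recursively free occur among reflection arrangements \cite{M}. On the
positive side, Toh\u{a}neanu \cite{To} proved that free arrangements with
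exponents at most $2$ are supersolvable. Jaros{\l}awski \cite{J} recently
listed the lattices of the irreducible free arrangements of rank $4$ with
at most $9$ hyperplanes, showed that they are divisionally free, and asked
for an extension to $10$ or more hyperplanes.

Our purpose is to extend the theorem of \cite{AKN}, including its
classification, to every rank with the optimal bound. A product is
recursively free exactly when its factors are \cite{HRS}, so we consider
irreducible arrangements.

\begin{thm}\label{Main}
Let $\ell\geq3$.
\begin{enumerate}
\item Let $\cA$ be an irreducible free arrangement of rank $\ell$ over
$\bC$ with $|\cA|\leq2\ell+6$. Then $\cA$ is recursively free. It is
inductively free if and only if it has no exceptional localization. If it
has one, then this localization is unique, and $\cA$ is obtained from it by
additions. In particular, $\cA$ is inductively free if $|\cA|\leq2\ell+2$.
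\item There is an irreducible arrangement of rank $\ell$ over $\bQ$ with
$2\ell+7$ hyperplanes which is free but not recursively free. If
$\ell\geq4$, there is one with $n$ hyperplanes for every $n\geq2\ell+7$.
\end{enumerate}
\end{thm}

The substance is in part (1), whose proof uses no computer. Its main step
is that, in the given range and in rank at least $4$, some hyperplane can
always be deleted without losing freeness. The case $\ell=3$ is taken from
\cite{AKN,ACKN}, and part (2) follows easily from their example. We do not
determine which cardinalities above $13$ occur in rank $3$.

As a first consequence, that example is the smallest in all dimensions.

\begin{cor}\label{twelve}
A free complex arrangement of at most $12$ hyperplanes, in any dimension,
is recursively free.
\end{cor}

Terao conjectured that freeness is determined by the intersection lattice.
In rank $3$ this is known well beyond our range, see for instance
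\cite{FV,BK,AS}. In rank $4$ it is proved in \cite{J} for at most $9$
hyperplanes.

\begin{cor}\label{Terao}
Terao's conjecture holds for irreducible complex arrangements of rank
$\ell$ with at most $2\ell+6$ hyperplanes.
\end{cor}

The proof also gives the following by-product.

\begin{cor}\label{three}
A free complex arrangement whose exponents are at most $3$ is inductively
free.
\end{cor}

The paper is organized as follows. In \S\ref{prel} we collect notation and
basic lemmas. In \S\ref{blocks} we reduce the main step to arrangements
which cannot be split along a hyperplane. These are treated in
\S\ref{four} for rank $4$ and in \S\ref{five} for higher rank. Theorem
\ref{Main} (1) and the corollaries are proved in \S\ref{add}, and Theorem
\ref{Main} (2) in \S\ref{ex}.

\section{Preliminaries}\label{prel}

Our general reference is \cite{OT}. All arrangements are central and
complex. We write $S$ for the coordinate ring, $\alpha_H$ for a linear form
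defining $H$, $Q$ for defining polynomials, $\theta_E$ for the Euler
derivation, and $\cA^H$ for the restriction to $H$. For a multiplicity $m$
on $\cA$ put
$$
D(\cA,m)=\{\theta\in\operatorname{Der}S\mid
\theta(\alpha_H)\in\alpha_H^{m(H)}S\text{ for all }H\in\cA\},
\qquad D(\cA)=D(\cA,1).
$$
We identify an arrangement with its essentialization. Thus zero exponents
are dropped, and a nonempty free arrangement of rank $\ell$ has exponents
$1=d_1\leq\dots\leq d_\ell$. By Saito's criterion, $\ell$ elements of
$D(\cA,m)$ form a basis if and only if their determinant is a nonzero
constant times $Q(\cA,m)$.

A \emph{flat} of $\cA$ is a localization, regarded as a subset of $\cA$. A
flat of rank $2$ with $k$ elements is a \emph{pair} if $k=2$, and a
\emph{pencil} or \emph{$k$-pencil} if $k\geq3$. A flat of rank $\ell-1$ is
a \emph{coatom}. We denote a graph and its graphic arrangement by the same
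symbol; $K_n$ is the complete graph.

\begin{thm}\label{facts}
Let $\cA$ be free.
\begin{enumerate}
\item \cite[Ch.~4]{OT} Every flat is free, and
$\chi(\cA,t)=\prod_i(t-d_i)$. The number of exponents equal to $1$ is the
number of irreducible factors.
\item \cite[\S2]{HRS} The ordered exponents of a free subarrangement,
padded with zeros, are termwise at most those of $\cA$.
\item \cite{Z} For $H\in\cA$ and $\beta\in\cA^H$, let $m(\beta)$ be the
number of hyperplanes of $\cA\setminus\{H\}$ containing $\beta$. Then
$D(\cA^H,m)$ is free with exponents $(d_2,\dots,d_\ell)$.
\item \cite{Y} The linear relations among the forms $\alpha_H$ are
generated by the relations inside pencils.
\end{enumerate}
\end{thm}

By (4), any two hyperplanes of an irreducible free arrangement are joined
by a chain of pencils. We also recall that a graphic arrangement is free if
and only if the graph is chordal \cite{ER}.

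\begin{thm}[Addition-deletion, {\cite[Theorems 4.46, 4.51]{OT}}]\label{ad}
Let $H\in\cA$, let $E$ be a multiset and let $d\geq1$. Any two of the
following imply the third: $\cA$ is free with exponents $E\cup\{d\}$;
$\cA\setminus\{H\}$ is free with exponents $E\cup\{d-1\}$; $\cA^H$ is free
with exponents $E$. If $\cA$ and $\cA\setminus\{H\}$ are both free, then
all three hold for some $E$ and $d$.
\end{thm}

\begin{defn}
The \emph{inductively free} arrangements form the smallest class which
contains the empty arrangement and which, in the situation of Theorem
\ref{ad}, contains $\cA$ whenever it contains $\cA\setminus\{H\}$ and
$\cA^H$. For \emph{recursively free} arrangements, the class must also
contain $\cA\setminus\{H\}$ whenever it contains $\cA$ and $\cA^H$.
\end{defn}

\begin{thm}[\cite{HRS}]\label{local}
Both classes are closed under passing to flats and under products.
\end{thm}

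\begin{defn}
With $L$ running over the flats of rank $2$, put
$$
w(H)=w_\cA(H)=\sum_{L\ni H}(|L|-2)=|\cA|-1-|\cA^H|,\qquad
\tau(\cA)=\sum_L\binom{|L|-1}{2}.
$$
Let $\cA$ be free. We call $H\in\cA$ \emph{removable} if
$\cA\setminus\{H\}$ is free. The \emph{excess} of $\cA$ is
$e(\cA)=\sum_i\max(d_i-2,0)$. For $\ell\geq1$, let $\cS^\ell$ be the set of
free arrangements of rank $\ell$ with excess at most $7$ and without a
removable hyperplane.
\end{defn}

For irreducible $\cA$ we have $e(\cA)=|\cA|-2\ell+1$, so the bound in
Theorem \ref{Main} (1) says that $e(\cA)\leq7$. If $H$ is removable, then
$d=w(H)+1$ in Theorem \ref{ad}. Hence
\begin{equation}\label{drop}
e(\cA)-e(\cA^H)=\max(w(H)-1,0),\qquad
e(\cA)-e(\cA\setminus\{H\})=
\begin{cases}1&w(H)\geq2,\\0&w(H)\leq1.\end{cases}
\end{equation}

\begin{thm}[\cite{AKN,ACKN}]\label{rank3}
A free arrangement of rank $3$ with at most $12$ hyperplanes is inductively
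free or exceptional. The exceptional arrangements are recursively free and
have no removable hyperplane. There is a free but not recursively free
arrangement over $\bQ$ with exponents $(1,6,6)$.
\end{thm}

The exceptional arrangements have excess $4$, $6$, $7$, and their pencils
have at most $3$, $4$, $4$ elements, respectively.

\begin{lem}\label{count}
Let $\cA$ be free.
\begin{enumerate}
\item We have $\tau(\cA)=\sum_i\binom{d_i}2$,
$\tau(\cA)-\tau(\cA\setminus\{H\})=w(H)$, and
$$\sum_Hw(H)=3\tau(\cA)-\sum_L\binom{|L|-2}2.$$
\item Let $Y$ be a coatom and $c=|\cA\setminus Y|$. Let $u(Y)$ be the sum
of $|L|-1$ over the flats $L$ of rank $2$ disjoint from $Y$. Then
$$u(Y)=\tau(Y)+\binom c2-\tau(\cA).$$
If $u(Y)=0$, then every $H\notin Y$ is removable. If $u(Y)>0$, then
$w(H)\leq c-2$ for some $H\notin Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The first formula is the difference of $\binom{|\cA|}2=\sum_L\binom{|L|}2$
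and $\sum_{i<j}d_id_j=\sum_L(|L|-1)$. The next two hold term by term. The
formula for $u(Y)$ follows by sorting the two-element subsets of
$\cA\setminus Y$ by the flat which they span.

If $u(Y)=0$ and $C\subset\cA\setminus Y$, then the restriction of $Y\cup C$
to any member of $C$ is isomorphic to $Y$. So $Y\cup C$ is free, by Theorem
\ref{ad} and induction on $|C|$. Finally, for $H\notin Y$, the number of
flats of rank $2$ which contain $H$ and miss $Y$ is $c-1-w(H)$.
\end{proof}

We test removability by expanding a multiple of $\theta_E$ in the
multirestriction, an idea due to Abe \cite{A1,A2}. Part (1) of the next
lemma is essentially contained in those papers. The same derivation is
combined with a count of pencils in \cite{J}.

Let $\cA$ be free of rank $\ell\geq2$, let $H\in\cA$, and put $\cB=\cA^H$.
We use the same letter for an element of $\cB$ and for its linear form, and
call it \emph{simple}, \emph{double} or \emph{multiple} according to its
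multiplicity $m$. The polynomial $\Pi=\prod_{\beta\in\cB}\beta^{m(\beta)-1}$
has degree $w(H)$. In a homogeneous basis of $D(\cB,m)$ with
$\deg\theta_i=d_i$, write
\begin{equation}\label{expand}
\Pi\theta_E=\sum_{i=2}^\ell f_i\theta_i,\qquad \deg f_i=w(H)+1-d_i.
\end{equation}
In particular $w(H)\geq d_2-1$.

\begin{lem}\label{euler}
Suppose that $H$ is not removable.
\begin{enumerate}
\item No $f_i$ is a nonzero constant, the $f_i$ have no common factor, and
$w(H)\geq d_3$.
\item If $f_i=0$ for all $i\geq4$, then $\cB$ is free with exponents
$(1,d_2+d_3-w(H)-1,d_4,\dots,d_\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
If we replace $\theta_i$ by $\theta_E$ in the basis, the determinant becomes
$f_iQ(\cB)$ up to a scalar. So if $f_i$ were a nonzero constant, $\cB$
would be free with the exponents of $\cA$ other than $d_i$, and $H$ would
be removable. If $h$ divides all $f_i$, then $\Pi\theta_E/h\in D(\cB,m)$.
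Hence $h$ divides $\Pi/\beta^{m(\beta)-1}$ for every $\beta$, and is
constant. Thus at least two of the $f_i$ are nonzero of positive degree,
which gives $w(H)\geq d_3$.

For (2), fix $\beta\in\cB$ and put
$\bar\theta_i=\theta_i-(\theta_i(\beta)/\beta)\theta_E$. Then
$f_2\bar\theta_2+f_3\bar\theta_3=0$. As $f_2$ and $f_3$ are coprime,
$\bar\theta_2=f_3\xi$ and $\bar\theta_3=-f_2\xi$ with $\xi\in D(\cB)$. The
determinant of $\theta_E,\xi,\theta_4,\dots,\theta_\ell$ is then $Q(\cB)$
up to a scalar.
\end{proof}

We shall need the following arrangements of rank $3$. The exponents in this
list are not necessarily in increasing order.
\begin{itemize}
\item $P_{j,k}$ $(j,k\geq3)$ is the union of a $j$-pencil and a $k$-pencil
with a common element. Its exponents are $(1,j-1,k-1)$.
\item $T_k$ $(k\geq3)$ consists of a $k$-pencil and three more hyperplanes,
any two of which span a $3$-pencil meeting the $k$-pencil. Its exponents
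are $(1,3,k-1)$, and $T_3=K_4$.
\item $F$ is the non-Fano arrangement $z(x^2-z^2)(y^2-z^2)(x^2-y^2)=0$,
with exponents $(1,3,3)$.
\item $U$ is $xy(x^2-y^2)(z^2-x^2)(z^2-y^2)=0$, with exponents $(1,3,4)$.
\item $U'$ has eight hyperplanes, and its pencils are $\{o,s_1,s_2,s_3\}$,
$\{o,t_1,t_2,t_3\}$ and $\{v,s_i,t_i\}$ $(i=1,2,3)$. Its exponents are
$(1,3,4)$.
\item $B_3$ is the Coxeter arrangement of this type, with exponents
$(1,3,5)$.
\end{itemize}

\begin{lem}\label{list}
An irreducible free arrangement with exponents $(1,a,b)$, where $a=2$, or
$a=3\leq b\leq5$, belongs to this list.
\end{lem}

\begin{proof}
A $k$-pencil $L$ satisfies $k\leq b+1$ and $u(L)=(k-1-a)(k-1-b)\geq0$. So
$k\leq a+1$ or $k=b+1$. If there is a $(b+1)$-pencil, then it has $u=0$ and
only $a\leq3$ hyperplanes lie outside it. This gives $P_{a+1,b+1}$ or
$T_{b+1}$. Assume that there is none.

Suppose that all pencils have three elements, so that there are $\tau$ of
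them. If $a=2$, then $3\tau\leq\binom{b+3}2$ gives $b\leq4$. The case $b=3$
is $K_4$, and $b=4$ is the Fano configuration, which has no complex
realization. If $a=3$, then $\tau=6,9,13$ for $7,8,9$ hyperplanes. Each of
$n$ hyperplanes lies in at most $\lfloor(n-1)/2\rfloor$ pencils, so only
the first case occurs. There the three pairs cover each hyperplane an even
number of times. Hence they form a triangle, and we obtain $F$.

Otherwise $a=3$, $b\in\{4,5\}$, and there is a $4$-pencil with $u=0$.
Dually, the other hyperplanes are $b$ points of an affine plane which
determine at most four directions, with no four collinear. For $b=4$ we get
$U'$ if three points are collinear. If not, we get a parallelogram, that
is, $U$. For $b=5$, three points lie on a line $l$, since otherwise each
direction would account for at most two of the ten joining lines. Each of
the other two points $p,q$ sees these three in the three remaining
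directions. So the homothety or translation which preserves $l$ and sends
$p$ to $q$ permutes the three points. It has finite order, hence a center,
which is $l\cap\overline{pq}$. The direction of $\overline{pq}$ is one of
the four, so the center is one of the three points. The five points are
therefore a parallelogram and its center, which gives $B_3$.
\end{proof}

\section{Reduction to blocks}\label{blocks}

In this section we show that a member of $\cS^\ell$ with $\ell\geq4$ cannot
be split along a hyperplane and has no exponent $2$.

\subsection{Blocks}

\begin{defn}
An irreducible free arrangement $\cA$ of rank at least $2$ is a
\emph{block} if $\cA^H$ is irreducible for every $H\in\cA$.
\end{defn}

Suppose that $\cA$ is irreducible and $\cA^H$ is reducible. In suitable
coordinates $(z,\mathbf x,\mathbf y)$ with $z=\alpha_H$, we have
$\cA=\cA_1\cup\cA_2$, where $\cA_1$ involves only $z,\mathbf x$ and $\cA_2$
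only $z,\mathbf y$. These are flats of rank at least $2$ which meet in
$\{H\}$, and $\cA$ is called their \emph{parallel connection} along $H$
\cite{Ox}. The summand $\{\theta\in D(\cA)\mid\theta(z)=0\}$ complementary
to $S\theta_E$ is the direct sum of the corresponding modules for $\cA_1$
and $\cA_2$, extended to $S$. So $\cA$ is free if and only if both $\cA_i$
are. In that case:
\begin{itemize}
\item both $\cA_i$ are irreducible, and their exponents other than $1$
together make up $d_2,\dots,d_\ell$;
\item a hyperplane of $\cA_i\setminus\{H\}$ is removable in $\cA$ if and
only if it is removable in $\cA_i$.
\end{itemize}
By repeated splitting, the exponents greater than $1$ of any free
arrangement are distributed among flats which are blocks. An irreducible
free arrangement of rank $3$ is a block unless it is some $P_{j,k}$.

Call two pencils \emph{adjacent} if they have a common element and span a
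block of rank $3$.

\begin{lem}\label{chain}
Let $\cA$ be a block. Any two pencils containing a given $H$ are joined by
a chain of adjacent pencils containing $H$. Consequently, any two pencils
of $\cA$ are joined by a chain of adjacent pencils.
\end{lem}

\begin{proof}
The pencils containing $H$ correspond to the multiple elements of
$\cB=\cA^H$. If two of these elements lie in a pencil of $\cB$, then the
corresponding pencils are adjacent, because their span is larger than their
union. So if the first assertion fails, the multiple elements split into
nonempty sets $M_1,M_2$ such that every $\{\beta_1,\beta_2\}$ with
$\beta_j\in M_j$ is a pair. Factor $\Pi=\Pi_1\Pi_2$ accordingly.

The associated primes of the complete intersection $I=(\Pi_1,\Pi_2)$ are
the ideals $\fp=(\beta_1,\beta_2)$. In coordinates beginning with
$\beta_1,\beta_2$, the module $D(\cB,m)_\fp$ has the basis
$\beta_1^{m(\beta_1)}\partial_1,\beta_2^{m(\beta_2)}\partial_2,
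\partial_3,\dots$. Thus $\Pi\theta_E\in I\,D(\cB,m)_\fp$. It follows that
all $f_i$ in \eqref{expand} lie in $I$, so
$$\Pi\theta_E=\Pi_2\eta_1+\Pi_1\eta_2$$
with homogeneous $\eta_j\in D(\cB,m)$. Then $\eta_j=\Pi_j\xi_j$, where
$\xi_j$ has degree $1$ and $\xi_1+\xi_2=\theta_E$. For $\beta\notin M_j$,
the linear form $\xi_j(\beta)$ is divisible by $\beta^{m(\beta)}$. Hence
every $\beta\in\cB$ is an eigenvector of $\xi_1$, with eigenvalue $1$ on
$M_1$ and $0$ on $M_2$. So $\cB$ is reducible, a contradiction. The second
assertion follows from Theorem \ref{facts} (4).
\end{proof}

\begin{lem}\label{extend}
In a block, every proper flat $Y$ which is a block lies in a coatom which
is a block.
\end{lem}

\begin{proof}
By Lemma \ref{chain}, some flat $Z\not\subset Y$ of rank $3$ is a block and
shares a pencil with $Y$. The flat $Y'$ spanned by $Y\cup Z$ is
irreducible, and its rank exceeds that of $Y$ by one. Suppose that $Y'$ is
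a parallel connection along $H$. A block inside $Y'$ lies in one of the two
parts, since otherwise it, or its restriction to $H$, would be reducible.
As $Y$ and $Z$ share a pencil, they lie in the same part, which is absurd.
So $Y'$ is a block, and we repeat the step.
\end{proof}

\subsection{Blocks with small exponents}

\begin{lem}\label{graphic}
If $2$ is an exponent of a block $\cA$, then it occurs only once and $\cA$
is graphic.
\end{lem}

\begin{proof}
Let $\theta\in D(\cA)$ have degree $2$, and write
$\theta(\alpha_H)=\lambda_H\alpha_H$. Call an irreducible flat $X$
\emph{active} if the linear forms $\lambda_H$ $(H\in X)$ are not all equal.
On the forms of $X$, the derivation $\theta$ acts as an $S$-linear
combination of a basis of $D(X)$. So an active flat has the exponent $2$.
Hence an active pencil is $K_3$, and an active block of rank $3$ is $K_4$
by Lemma \ref{list}.

If $X$ is $K_3$ or $K_4$, with forms $x_i-x_j$, then
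$$\theta(x_i-x_j)=\lambda(x_i-x_j)+\gamma(x_i^2-x_j^2)$$
for a linear form $\lambda$ and a constant $\gamma$. The flat $X$, and each
pencil in it, is active exactly when $\gamma\neq0$. By Lemma \ref{chain},
either all pencils of $\cA$ are active, or none is and
$\theta\in S\theta_E$. Being inactive on a given pencil is at most one
linear condition on $\theta$, so the exponent $2$ occurs only once.

Now take $\theta\notin S\theta_E$. With $u_i=\gamma x_i+\lambda/2$, the
hyperplane $H$ defined by $u_i-u_j$ has $\lambda_H=u_i+u_j$. For a pencil,
the three $u_i$ are determined by the three $\lambda_H$. Thus each pencil
containing $H$ assigns to $H$ a set of two linear forms. Adjacent pencils
lie in a $K_4$ and assign the same set, so by Lemma \ref{chain} this set
depends only on $H$. We obtain a graph whose vertices are linear forms,
whose edges are the hyperplanes, and in which each pencil is a triangle. By
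Theorem \ref{facts} (4), the relations among the forms $u_i-u_j$ are
exactly those given by the cycles. So $\cA$ is the arrangement of this
graph.
\end{proof}

\begin{lem}\label{two}
Let $\cA$ be irreducible and free of rank at least $2$. If $e(\cA)\leq3$ or
$d_\ell\leq3$, then $\cA$ has at least two removable hyperplanes.
\end{lem}

\begin{proof}
We use induction on the rank, the case of rank $2$ being clear. In a
parallel connection along $H$, each part has a removable hyperplane other
than $H$. So let $\cA$ be a block of rank at least $3$. If $d_2=2$, then
$\cA$ comes from a $2$-connected chordal graph, and the edges at a
simplicial vertex are removable. Otherwise the exponents are
$(1,3,\dots,3)$ or $(1,3,4)$, and $w(H)\geq2$ for all $H$. If at most one
hyperplane were removable, Lemma \ref{euler} would give
$$\sum_Hw(H)\geq(|\cA|-1)d_3+2>3\tau(\cA),$$
contrary to Lemma \ref{count}.
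\end{proof}

\begin{prop}\label{reduce}
Let $\cA\in\cS^\ell$. Then $\ell\geq3$, and $\cA$ is a block with
$d_2\geq3$ and $d_\ell\geq4$. For every $H\in\cA$ and every coatom $Y$,
\begin{equation}\label{basic}
w(H)\geq d_3,\qquad u(Y)>0,\qquad |\cA\setminus Y|\geq d_3+2.
\end{equation}
If $\ell=3$, then $\cA$ is exceptional.
\end{prop}

\begin{proof}
In rank at most $2$ every hyperplane is removable. The excess is additive
for products and for parallel connections. So if $\cA$ were not a block,
some irreducible factor or part would have excess at most $3$, and Lemma
\ref{two} would supply a removable hyperplane. The arrangement of a chordal
graph has a removable hyperplane, so $d_2\geq3$ by Lemma \ref{graphic}.
Lemma \ref{two} gives $d_\ell\geq4$. The inequalities follow from Lemmas
\ref{euler} and \ref{count}, and the last assertion from Theorem
\ref{rank3}.
\end{proof}

\section{Determination of $\cS^4$}\label{four}

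In this section we prove that $\cS^4$ is empty. For $\cA\in\cS^4$ we have
$d_2+d_3+d_4\leq13$. So either $d_2=3$, or the exponents are $(1,4,4,4)$ or
$(1,4,4,5)$.

\subsection{Absence of $\cA\in\cS^4$ with $d_2=3$}

We claim that $w(H)\geq d_4$ for all $H$. Suppose that $w(H)<d_4$. By Lemma
\ref{euler}, $f_4=0$ and $\cB=\cA^H$ is free with exponents
$(1,d_3+2-w(H),d_4)$. Since $\cB$ is irreducible and $w(H)\geq d_3$, we
have $w(H)=d_3$. As $d_4\geq4$, Lemma \ref{list} gives $\cB=P_{3,d_4+1}$.

Let $Y$ and $Y'$ be the coatoms containing $H$ which restrict to the long
and the short pencil of $\cB$. The hyperplanes outside $Y$ restrict to only
two elements of $\cB$, and there are at least $w(H)+2$ of them by
\eqref{basic}. So all elements of the long pencil are simple. Then
$w_Y(H)=0$, and $Y\setminus\{H\}$ has rank $2$ by Theorem \ref{facts} (4).
Thus $\cA$ is the parallel connection of $Y\setminus\{H\}$ and $Y'$, a
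contradiction. This proves the claim.

Lemma \ref{count} now gives $|\cA|d_4\leq3\tau(\cA)$. This fails in every
case:
$$
\begin{array}{c|ccccccccc}
d_3&3&3&3&3&3&4&4&4&5\\
d_4&3&4&5&6&7&4&5&6&5\\ \hline
|\cA|d_4-3\tau(\cA)&3&8&12&15&17&3&8&12&1
\end{array}
$$

\subsection{Affine description in rank four}\label{affine}

Let $\cA$ be any free arrangement of rank $4$, let $H\in\cA$ and
$\cB=\cA^H$. We regard $H$ as the plane at infinity of $\bC^3$. Then
$\beta\in\cB$ is the direction of $m(\beta)$ parallel affine planes, which
we call its \emph{lifts}.

A flat $\Lambda$ of rank $2$ of $\cB$ is the restriction of a coatom
$X_\Lambda\ni H$. The \emph{type} of $\Lambda$ is the list of its
multiplicities. If $X_\Lambda$ has exponents $(1,a,b)$ and
$w_\Lambda=w_{X_\Lambda}(H)$, put
\begin{equation}\label{defr}
r(\Lambda)=(w_\Lambda+1-a)(w_\Lambda+1-b)=ab-(w_\Lambda+1)(|\Lambda|-1).
\end{equation}
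This is zero if $H$ is removable in $X_\Lambda$. Otherwise it is positive
by Lemma \ref{euler}, and we call $\Lambda$ \emph{bad}. The \emph{gain} in
$\Lambda$ of a lift $H'$ of $\beta\in\Lambda$ is
$w_{X_\Lambda}(H')-(m(\beta)-1)$. Gains in pairs are zero, so $w(H')$
equals $m(\beta)-1$ plus the gains of $H'$ in the pencils containing
$\beta$.

\begin{lem}\label{types}
Assume that $|X_\Lambda|\leq8$ and $r(\Lambda)\leq1$.
\begin{enumerate}
\item $\Lambda$ is bad exactly when its type is $(2,2)$, $(2,2,2)$ or
$(3,2,1)$. A $3$-pencil which is not bad has type $(k,1,1)$ or $(2,2,1)$.
\item Let $\Lambda$ be a pencil of type $(k,1,\dots,1)$ with $k\leq2$ or
$|\Lambda|=3$. Then some affine line lies on one lift of each element.
These lifts have gain $|\Lambda|-2$, and the other lifts have gain $0$.
\item The lifts of a double element have gains $1,1$ in the types $(2,2,1)$
and $(3,2,1)$, and $2,1$ in the type $(2,2,2)$. The lifts of the triple
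element in the type $(3,2,1)$ have gains $1,1,0$.
\item In the types $(2,2,1)$ and $(2,2,1,1)$, write the lifts of the double
elements as $x=\pm1$ and $y=\pm1$. Then one of the planes $x=\pm y$ belongs
to $\cA$. In the type $(2,2,1,1)$, either both do, or some affine line lies
on one lift of each element.
\item Let $\Lambda=\{\beta,\beta',\beta''\}$ be not bad, with $m(\beta)=1$
and $m(\beta')\leq m(\beta'')$. A point which lies on lifts of $\beta$ and
$\beta'$ lies on a lift of $\beta''$.
\end{enumerate}
\end{lem}

\begin{proof}
Either $X_\Lambda$ is reducible or Lemma \ref{list} applies. If $H$ lies in
at most one pencil of $X_\Lambda$, then $X_\Lambda$ is reducible, or is
$P_{j,k}$, or is $T_k$ with $k\geq4$ and type $(k-1,1,1,1)$. In all these
cases $r=0$, and (2) follows. If $H$ is the common element of the pencils
of $P_{j,k}$, the type is $(j-1,k-1)$ and $r=(j-2)(k-2)$. If $X_\Lambda$ is
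$T_5$, $U$ or $U'$, then either $|\Lambda|\geq4$ and $r=0$, or $r=2$. The
remaining possibilities are these.
$$
\begin{array}{c|ccccc}
X_\Lambda&K_4&F&F&T_4&T_4\\ \hline
\text{type}&(2,2,1)&(2,2,1,1)&(2,2,2)&(2,2,1,1)&(3,2,1)\\
r&0&0&1&0&1
\end{array}
$$
This gives (1), and (3) and (4) are read off from the pencils of $K_4$, $F$
and $T_4$. Part (5) follows from (1), (2) and (4).
\end{proof}

For the rest of this section, let $\cA\in\cS^4$ have exponents $(1,4,4,d)$
with $d=4$ or $5$. By \eqref{basic}, $w(H)\geq4$ for all $H$, and
\begin{equation}\label{small}
\text{every coatom has at most $d+3$ elements.}
\end{equation}
In particular, at most $d+3$ of the affine planes pass through one point.
By Lemma \ref{chain}, each pencil lies in a block of rank $3$, and by Lemma
\ref{list} this block has at least three more elements. So every pencil of
$\cA$ has at most $d$ elements.

\begin{lem}\label{w4}
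If $w(H)=4$, then one of the following holds.
\begin{enumerate}
\item $d=4$ and $\cB$ has no bad flat.
\item $\cB$ has exactly one bad flat, and this has $r=1$. Moreover $\cB$ is
$U$ or $U'$ if $d=4$, and $B_3$ if $d=5$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficients $f_2,f_3,f_4$ in \eqref{expand} are linear forms, with
$f_4=0$ if $d=5$. Let $\Lambda$ be bad, and let $\fp$ be the ideal
generated by its forms. The coefficients of \eqref{expand} for $X_\Lambda$
have positive degree, and $\Pi\in\fp$. Hence
$\Pi\theta_E\in\fp D(\cB,m)_\fp$, and all $f_i$ lie in $\fp$. So (1) holds
if $f_2,f_3,f_4$ are linearly independent.

Otherwise we may assume $f_4=0$ after a change of basis. By Lemma
\ref{euler}, $\cB$ is free with exponents $(1,3,d)$. We sum \eqref{defr}
over all $\Lambda$. The products $ab$ add up to the second Betti number of
the complement of the affine arrangement, which is $16+8d$. Also
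$$\sum_\Lambda(|\Lambda|-1)=3+4d,\qquad
\sum_\Lambda w_\Lambda(|\Lambda|-1)=w(H)(|\cB|-1)=12+4d.$$
Hence $\sum_\Lambda r(\Lambda)=1$. A $(d+1)$-pencil $\Lambda$ of $\cB$
would have $w_\Lambda\leq1$ by \eqref{small}, and would lift to a
$(d+1)$-pencil of $\cA$ by Lemma \ref{types} (2). So there is none, and
Lemma \ref{list} gives (2).
\end{proof}

\begin{lem}\label{spread}
No coatom contains all the pencils containing a given hyperplane of $\cA$.
So every lift has positive gain in at least two pencils of $\cB$.
\end{lem}

\begin{proof}
Suppose that a coatom $X$ contains all the pencils containing $H'$. There
are at least two of them, as $w(H')\geq4$ and pencils have at most $5$
elements. So $X$ is a block by Lemma \ref{chain}. By \eqref{small} and
Lemma \ref{list}, $w(H')=4$ and $X$ has exponents $(1,3,4)$. This gives a
flat with $r=2$ in $\cA^{H'}$, contrary to Lemma \ref{w4}.
\end{proof}

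In the next two subsections, the numbers (1)--(5) refer to Lemma
\ref{types}.

\subsection{Absence of $\cA\in\cS^4$ with exponents $(1,4,4,5)$}

Since $\sum w(H)\leq66<5\cdot14$, we can choose $H$ with $w(H)=4$. Then
$\cB=B_3$ and $\sum_\beta(m(\beta)-1)=4$. We label the elements of $\cB$ as
$a_i,p_i,p_i'$ $(i=1,2,3)$, so that the pairs are $\{a_i,p_i\}$ and
$\{a_i,p_i'\}$, and the pencils are
\begin{gather*}
\Lambda_i=\{a_j,a_k,p_i,p_i'\}\qquad(\{i,j,k\}=\{1,2,3\}),\\
\{p_1,p_2,p_3\},\quad\{p_1,p_2',p_3'\},\quad
\{p_1',p_2,p_3'\},\quad\{p_1',p_2',p_3\}.
\end{gather*}
Up to symmetry, there are three cases for the unique bad flat.

\smallskip\noindent\textbf{Case 1.}
\emph{The bad flat is $\{a_1,p_1\}$, of type $(2,2)$.}

By (2) and Lemma \ref{spread}, applied to the lifts of $a_1$, each of
$\Lambda_2$ and $\Lambda_3$ contains one more double element. No other flat
is bad. So these two elements are $a_3$ and $a_2$, or else they lie in
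different $3$-pencils containing $p_1$. In the latter case, one lift of
$p_1$ has gain $0$ in $\Lambda_1$ and gain $1$ in each $3$-pencil. It has
$w=3$, a contradiction.

In the former case, both $3$-pencils containing $p_1'$ have type $(1,1,1)$.
They give two nonparallel lines in the lift of $p_1'$, which meet at a
point $O$. The lifts of $p_2,p_2',p_3,p_3'$ all pass through $O$. By (2), a
lift of $p_1$ which misses $O$ has gain $0$ in both $3$-pencils containing
$p_1$. This contradicts Lemma \ref{spread}.

\smallskip\noindent\textbf{Case 2.}
\emph{The bad flat is $\{p_1,p_2,p_3\}$, of type $(2,2,2)$.}

The fourth double element is not an $a_i$, so we may take it to be $p_1'$.
By (2), $\Lambda_2$ and $\Lambda_3$ give two lines in the lift of $a_1$.
Their common point $O$ lies on lifts of seven elements. By (5), applied to
$\{p_1,p_2',p_3'\}$ and $\{p_1',p_2,p_3'\}$, it also lies on lifts of $p_1$
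and $p_1'$. This contradicts \eqref{small}.

\smallskip\noindent\textbf{Case 3.}
\emph{The bad flat is $\{p_1,p_2,p_3\}$, with $m(p_1)=3$ and $m(p_2)=2$.}

The remaining double element is $p_1'$ or $a_3$, as any other choice
creates a second bad flat. If it is $p_1'$, then one lift of $p_2$ has gain
$0$ in $\Lambda_2$ and gain $1$ in each $3$-pencil, so it has $w=3$.

If it is $a_3$, then the lifts of $p_1',p_2',p_3$ contain a common line,
which meets the lift of $p_3'$ at a point $O$. By (5), lifts of $p_1$ and
$p_2$ pass through $O$. By (3), some lift of $p_1$ has gain $0$ in
$\{p_1,p_2,p_3\}$. It misses $O$, so it also has gain $0$ in
$\{p_1,p_2',p_3'\}$. This contradicts Lemma \ref{spread}.

\subsection{Absence of $\cA\in\cS^4$ with exponents $(1,4,4,4)$}

Here $|\cA|=13$ and $\tau(\cA)=18$. If $t$ is the number of $4$-pencils,
then $\sum_H(w(H)-4)=2-t$. So at most $2+3t\leq8$ hyperplanes have $w>4$ or
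lie in a $4$-pencil. Let $H$ be one of the others. Then $\cB$ has four
double and four simple elements. We go through the cases of Lemma \ref{w4}.

\smallskip\noindent\textbf{Case 1.} \emph{There is no bad flat.}

By (1) and \eqref{small}, any two double elements span a pencil of type
$(2,2,1)$ or $(2,2,1,1)$. Write their lifts as $x_i=\pm1$ $(1\leq i\leq4)$.
Any three of the affine functions $x_i$ are coordinates. By (4), for each
$\{i,j\}$ we can choose a plane $x_i=\pm x_j$ in $\cA$. These six planes
are lifts of simple elements, and two of them can coincide only if their
index sets are disjoint. There are only four simple elements, so we may
assume that the planes for $\{1,2\}$ and $\{3,4\}$ coincide, and also those
for $\{1,3\}$ and $\{2,4\}$. After changes of sign, this means that
$x_1+x_2+x_3+x_4=0$ and that the two planes are $x_1+x_2=0$ and
$x_1+x_3=0$.

Each $\{i,j\}$ gives two pencils, and four more pencils contain $H$. If the
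plane $x_1+x_4=0$ is in $\cA$, we choose it for both $\{1,4\}$ and
$\{2,3\}$. Then twelve hyperplanes already have $\tau\geq16$, so the
thirteenth has $w\leq2$. Otherwise $\cA$ contains $x_1=x_4$ and $x_2=x_3$.
These form a $4$-pencil with the first two planes, so $\tau(\cA)\geq19$.
Both are impossible.

\smallskip\noindent\textbf{Case 2.} \emph{$\cB=U'$.}

By \eqref{small}, a $4$-pencil of $\cB$ contains at most two double
elements. We also note the following consequence of (2) and (3). In a
$3$-pencil with $j$ double elements, the gains of the two lifts of a double
element add up to $j$. Each lift needs a total gain of at least $3$.
Therefore:
\begin{itemize}
\item[$(*)$] If a double element lies in three $3$-pencils and in no other
pencil, then these pencils contain all four double elements.
\end{itemize}
If $v$ is double, then three of the $s_i,t_i$ are double by $(*)$. So one
$4$-pencil has type $(2,1,1,1)$, and a lift of its double element
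contradicts Lemma \ref{spread}. If $v$ is simple, then two of the $s_i$ and
two of the $t_j$ are double. This gives at least two bad pairs
$\{s_i,t_j\}$, a contradiction.

\smallskip\noindent\textbf{Case 3.} \emph{$\cB=U$.}

Let $\Lambda=\{x,y,x+y,x-y\}$ be the $4$-pencil. Statement $(*)$ applies to
the other four elements $z\pm x$, $z\pm y$, and every pair contains one of
them. So no pair is bad. The bad flat thus has type $(2,2,2)$, and up to
symmetry it is $\{x,z+x,z-x\}$ or $\{x-y,z+x,z+y\}$.

Suppose that the fourth double element is not in $\Lambda$. Then $\Lambda$
has type $(2,1,1,1)$, and just one element $q\notin\Lambda$ is simple. The
line given by (2) for $\Lambda$ meets the lift of $q$ at a point $O$.
Applying (5) to the three pencils containing $q$, we find eight planes
through $O$, contrary to \eqref{small}. So the fourth double element is in
$\Lambda$. By $(*)$ and symmetry, we may take it to be $x+y$.

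Let the bad flat be $\{x,z+x,z-x\}$. The lifts of the simple elements
$y,z+y,z-y,x-y$ have a common point $O$. By (5), $O$ lies on lifts of $z+x$
and $z-x$, and then on a lift of $x+y$. So the lifts of the two simple
elements of $\Lambda$ meet on a lift of a double element. The second
alternative of (4) must then hold, and a lift of $x$ passes through $O$.
Again we have eight planes through $O$.

Let the bad flat be $\{x-y,z+x,z+y\}$. Choose the origin so that the lifts
of the simple elements are $x=0$, $z=x$, $z=y$ and $y=\varepsilon$. By (5),
we find successively the planes $x-y=0$, $z+x=0$, $x+y=0$ and $z+y=0$ in
$\cA$. So $\varepsilon\neq0$ by \eqref{small}, and we scale to
$\varepsilon=1$. At the point $(1,1,1)$, rule (5) gives the planes $z+y=2$,
$x+y=2$ and $z+x=2$. The planes $x=0$ and $y=1$ meet on neither lift of
$x+y$, so the first alternative of (4) holds for $\Lambda$. Hence $x=0$
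meets $x+y=2$ on a lift of $x-y$, which must be $x-y=-2$. All of $\cA$ is
now known. The plane $z+x=2$ has gains $0,1,1$ in the pencils containing
$x$, $x+y$, $x-y$, respectively. So it has $w=3$, a contradiction.

\smallskip
We conclude that $\cS^4=\emptyset$.

\section{Determination of $\cS^\ell$ for $\ell\geq5$}\label{five}

In this section we prove that $\cS^\ell$ is empty for $\ell\geq5$. Let
$\cA\in\cS^\ell$ and put $s=\sum_{i\geq2}(d_i-3)$. By Proposition
\ref{reduce},
$$|\cA|=3\ell-2+s,\qquad 1\leq s\leq8-\ell,$$
and at least five hyperplanes lie outside each coatom.

\subsection{Flats with an exponent at least $4$}

\begin{lem}\label{coatom}
Suppose that a coatom $Y$ is a block with an exponent at least $4$. Then
$Y$ is graphic and $s\geq2$.
\end{lem}

\begin{proof}
Put $c=|\cA\setminus Y|\geq5$. By Lemma \ref{graphic}, $Y$ has at most one
exponent $2$. So $|Y|\geq3\ell-5$ and $c\leq s+3$, whence $s\geq2$.

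If $Y$ is not graphic, it has no exponent $2$, and $c\leq s+2$. This forces
$s=3$, $\ell=5$, $c=5$ and $\exp(Y)=(1,3,3,4)$. By \eqref{basic} we have
$d_3=3$, so $\exp(\cA)$ is $(1,3,3,4,5)$ or $(1,3,3,3,6)$. Then
$\tau(\cA)\geq22$ and $u(Y)\leq12+10-22=0$, contrary to \eqref{basic}.
\end{proof}

\begin{lem}\label{K5}
We have $s\geq2$, and at least $s$ flats of $\cA$ are isomorphic to $K_5$.
\end{lem}

\begin{proof}
Let $X$ be a flat of rank at most $4$ with an exponent at least $4$. It
contains a block $X'$ with the same exponent. By Lemma \ref{extend} and
Theorem \ref{facts} (2), $X'$ lies in a coatom to which Lemma \ref{coatom}
applies. So $X'$ comes from a connected graph with at most five vertices
whose chromatic polynomial has an integer root at least $4$. Hence
$X'=X=K_5$.

For a flat $X$ put $\nu(X)=\sum_i\binom{d_i(X)}4$. This is a universal
polynomial of weighted degree at most $4$ in the coefficients of
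$$\prod_i(1-d_i(X)t)=\sum_{C\subset X}(-1)^{|C|}t^{\operatorname{rank}C}.$$
Expanding it, we obtain a sum over tuples of subsets of $X$ whose ranks add
up to at most $4$, with weights independent of $X$. Group the tuples by the
flat which they span. Then $\nu(X)=\sum_Z\kappa(Z)$, where $Z$ runs over
the flats of rank at most $4$ in $X$, and $\kappa(Z)$ does not depend on
$X$.

On flats of rank at most $4$, the function $\nu$ is $1$ for $K_5$ and $0$
otherwise. By induction on the rank, the same is true of $\kappa$. So the
number of flats $K_5$ is $\nu(\cA)=\sum_i\binom{d_i}4\geq s\geq1$. In
particular a coatom as in Lemma \ref{coatom} exists, and $s\geq2$.
\end{proof}

\subsection{Absence of $\cA\in\cS^\ell$}

We are left with $(\ell,s)=(5,2)$, $(5,3)$, $(6,2)$. A proper flat of $K_5$
is $K_4$ or has at most four elements. Recall that the arrangement of a
triangle or of a $3$-connected graph determines the graph (Whitney, see
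\cite{Ox}), and determines the forms $x_i-x_j$ up to a common scalar. So
two flats $K_5$ which meet in $K_4$ have union $K_6^-$, the graph $K_6$
with one edge removed. Likewise, $K_5^-$ extends to $K_5$ in only one way.

\smallskip\noindent\textbf{Case 1.} \emph{$\ell=5$ and $|\cA|=15$.}

Two flats $K_5$ share at least five elements, so they meet in $K_4$. Their
union $K_6^-$ is free and has $14$ elements. The remaining hyperplane is
removable, a contradiction.

\smallskip\noindent\textbf{Case 2.} \emph{$\ell=5$ and $|\cA|=16$.}

Take three flats $K_5$. Two of them meet in $K_4$, since otherwise the
union of the three would have at least $30-12=18$ elements. The third meets
their union $K_6^-$ in a proper flat of $K_6^-$ with at least eight
elements. This is the induced graph on five vertices, so it is $K_5^-$.
Hence $\cA$ contains $K_6$, which is free and has $15$ elements. Again the
remaining hyperplane is removable.

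\smallskip\noindent\textbf{Case 3.} \emph{$\ell=6$ and $|\cA|=18$.}

Two flats $K_5$ share at least two elements. Their union has at least $14$
elements, so it lies in no coatom. Hence their intersection has rank $2$.
If it is a triangle, the union comes from a chordal graph with $17$ edges,
and the remaining hyperplane is removable. If it is a pair, the union is
$\cA$, and every pencil lies in one of the two flats. Then $\tau(\cA)=20$,
whereas the exponents give $\tau(\cA)=21$ or $22$.

\smallskip
Together with Proposition \ref{reduce} and \S\ref{four}, this proves the
following.

\begin{thm}\label{delete}
A nonempty free arrangement of excess at most $7$ is exceptional or has a
removable hyperplane.
\end{thm}

\section{Addition to the exceptional arrangements}\label{add}

In this section we deduce Theorem \ref{Main} (1). For the statement on
inductive freeness, we have to choose a removable hyperplane so that
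neither deletion nor restriction creates an exceptional flat. In the next
three lemmas, $\cA$ is free with $e(\cA)\leq7$.

\subsection{Exceptional flats}

\begin{lem}\label{core}
Let $X$ be an exceptional flat of $\cA$.
\begin{enumerate}
\item $\cA$ can be reduced to $X$ by deleting removable hyperplanes one at
a time.
\item Every other flat $Z$ of rank $3$ has $e(Z)\leq3$. In particular, $X$
is the only exceptional flat.
\item If $e(\cA)\leq6$, then no exponent of $\cA$ exceeds the largest
exponent of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\cA\neq X$, there is a removable $H$ by Theorem \ref{delete}. It is not
in $X$, since otherwise $X\setminus\{H\}$ would be a non-free flat of
$\cA\setminus\{H\}$. So (1) follows by induction.

These deletions reduce $Z$ to $Z\cap X$ through free arrangements. By
\eqref{drop}, each step which lowers the excess of the flat lowers that of
the whole arrangement. Hence $e(Z)\leq e(Z\cap X)+7-e(X)$. The right side
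is $3$ for the dual Hesse arrangement, and at most $2$ for the other two.
This proves (2).

If $H$ is deleted from $\cA'$ at some step, then $(\cA')^H$ contains a copy
of $X$, so its excess is at least $4$ by Theorem \ref{facts} (2). When
$e(\cA')\leq6$, \eqref{drop} gives $w(H)+1\leq4$. So only exponents at most
$4$ are ever lowered, which proves (3).
\end{proof}

\begin{lem}\label{gooddel}
If $\cA$ has rank at least $4$ and no exceptional flat, then it has a
removable hyperplane whose deletion has no exceptional flat.
\end{lem}

\begin{proof}
Take a removable $H$, and suppose that $\cA\setminus\{H\}$ has an
exceptional flat $X$. Then $Z=X\cup\{H\}$ is a flat of $\cA$ of rank $3$,
and $a=w_Z(H)$ is an exponent of $X$ other than $1$. Thus $e(Z)\geq5$ and
$e(\cA\setminus\{H\})\leq6$, and so $\exp(X)=(1,a,a)$. By Lemma \ref{core},
there is $H'\notin Z$ such that $\cA_0=\cA\setminus\{H,H'\}$ is free with
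exponents at most $a$.

We show that $\cA_0\cup\{H\}$ is free, by the argument of the multiple
addition theorem \cite{ABCHT}. By \cite[\S4.3]{OT}, there is a homogeneous
polynomial $b$ of degree $w_{\cA_0\cup\{H\}}(H)\geq a$ such that
$\theta(\alpha_H)\in(\alpha_H,b)$ for all $\theta\in D(\cA_0)$. For each
member $\theta$ of a homogeneous basis, $\theta(\alpha_H)$ is therefore a
constant multiple of $b$ modulo $\alpha_H$. After a change of basis, at
most one member fails to be tangent to $H$. Exactly one does, because
$\alpha_H$ does not divide the determinant. Multiplying it by $\alpha_H$,
we get a basis of $D(\cA_0\cup\{H\})$.

So $H'$ is removable in $\cA$. The deletion has the flat $Z$, which is not
exceptional and has $e(Z)\geq5$. By Lemma \ref{core} (2), it has no
exceptional flat.
\end{proof}

\begin{lem}\label{goodres}
If $H$ is removable and $\cA^H$ has an exceptional flat, then so has $\cA$.
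\end{lem}

\begin{proof}
Passing to a flat, which does not increase the excess, we may assume that
$\cA$ has rank $4$ and that $\cB=\cA^H$ is exceptional. Put $w=w(H)$. By
\eqref{drop}, $w\leq8-e(\cB)$.

Suppose that $\exp(\cB)=(1,5,b)$ with $b=5$ or $6$. Then $w\leq2$, so all
pencils of $\cA$ have at most four elements. The arrangement
$\cA\setminus\{H\}$ has exponents $1,5,b$ and $w$. It is not a block of
rank $4$, by Lemma \ref{graphic}, since a graphic arrangement of rank $4$
has at most ten elements. So its exponent $5$ belongs to a flat $X$ which
is a block of rank $3$. As $X\neq K_4$, we have $\exp(X)=(1,5,b)$. A coatom
of $\cA$ containing $H$ has at most $5+w\leq7$ elements. Hence $X$ is a
flat of $\cA$, and restriction maps it isomorphically onto $\cB$.

Now let $\cB$ be the dual Hesse arrangement, so $w\leq4$. Its elements and
pencils are the points and lines of the affine plane $\mathbb F_3^2$. We
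use the description of \S\ref{affine}. No pencil is bad, so by Lemma
\ref{types} (1) no three multiple elements are collinear. There are at most
four of them, so we may choose coordinates in $\mathbb F_3^2$ in which they
are among the points $(\pm1,\pm1)$. The two axes consist of simple
elements, and their five lifts have a common point $O$. Each point
$(\pm1,\pm1)$ is collinear with two points of the axes, so it has a lift
through $O$ by Lemma \ref{types} (5). The nine planes through $O$ form a
flat isomorphic to $\cB$.
\end{proof}

\subsection{Proofs of Theorem \ref{Main} (1) and the corollaries}

\begin{proof}[Proof of Theorem \ref{Main} (1)]
We argue by induction on $|\cA|$, for all free arrangements with
$e(\cA)\leq7$. The empty and the exceptional arrangements are recursively
free. Any other $\cA$ has a removable $H$ by Theorem \ref{delete}. By
\eqref{drop} and induction, $\cA\setminus\{H\}$ and $\cA^H$ are recursively
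free, and hence so is $\cA$.

If $\cA$ has an exceptional flat, then it is not inductively free by
Theorem \ref{local}, and Lemma \ref{core} describes its structure. In this
case $e(\cA)\geq4$, which for irreducible $\cA$ means $|\cA|\geq2\ell+3$.

Suppose that $\cA$ has no exceptional flat. If its rank is at most $3$,
then it is inductively free by Theorems \ref{rank3} and \ref{local}.
Otherwise take $H$ as in Lemma \ref{gooddel}. By Lemma \ref{goodres},
$\cA^H$ has no exceptional flat either. So $\cA\setminus\{H\}$ and $\cA^H$
are inductively free by induction, and hence so is $\cA$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twelve}]
Each irreducible factor has rank at most $2$ or is covered by Theorem
\ref{Main} (1). Now apply Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Terao}]
Let $\cA$ be free with $e(\cA)\leq7$, and let $\cA'$ have the same lattice.
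If $\cA$ is exceptional, then $\cA'$ is free by \cite{FV,AKN}. Otherwise,
unless $\cA$ is empty, take a removable hyperplane. By induction on
$|\cA|$, the corresponding deletion and restriction of $\cA'$ are free.
Their exponents are determined by their lattices, so Theorem \ref{ad}
applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
An irreducible factor has rank $1$ or is covered by Lemma \ref{two}, so
there is a removable hyperplane. The deletion and the restriction again
have exponents at most $3$, and we conclude by induction.
\end{proof}

\section{Examples with at least $2\ell+7$ hyperplanes}\label{ex}

In this section we prove Theorem \ref{Main} (2). Let $\cA_0$ be the
rational arrangement of $13$ planes from Theorem \ref{rank3}. It settles
the case $\ell=3$. Choose rational coordinates $x_1,x_2,x_3$ in which
$x_1=0$ is one of its planes. For $\ell\geq4$ and $n\geq2\ell+7$, put
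$k=n-2\ell-5\geq2$ and define $\cA$ by
$$
Q(\cA_0)\prod_{j=0}^{k-1}(x_4-jx_1)\prod_{i=5}^{\ell}x_i(x_i-x_1)=0.
$$
It has $13+k+2(\ell-4)=n$ hyperplanes, and it is an iterated parallel
connection of $\cA_0$ with pencils along $x_1=0$. So it is free with
exponents $1,6,6,k,2,\dots,2$, and in particular irreducible of rank
$\ell$. Since $\cA_0$ is a flat of $\cA$, Theorem \ref{local} shows that
$\cA$ is not recursively free. This completes the proof of Theorem
\ref{Main}.

\begin{thebibliography}{ABCHT}

\bibitem[A1]{A1} T.~Abe, \emph{Deletion theorem and combinatorics of
hyperplane arrangements}, arXiv:1709.05842.

\bibitem[A2]{A2} T.~Abe, \emph{Plus-one generated and next to free
arrangements of hyperplanes}, arXiv:1808.04697.

\bibitem[ABCHT]{ABCHT} T.~Abe, M.~Barakat, M.~Cuntz, T.~Hoge and H.~Terao,
\emph{The freeness of ideal subarrangements of Weyl arrangements},
J. Eur. Math. Soc. \textbf{18} (2016).

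\bibitem[ACKN]{ACKN} T.~Abe, M.~Cuntz, H.~Kawanoue and T.~Nozawa,
\emph{Non-recursive freeness and non-rigidity of plane arrangements},
arXiv:1411.3351.

\bibitem[AKN]{AKN} T.~Abe, H.~Kawanoue and T.~Nozawa, \emph{The smallest
line arrangement which is free but not recursively free}, arXiv:1406.5820.

\bibitem[AS]{AS} C.~Anghel and R.~Stan, \emph{Terao's freeness conjecture
for arrangements of 15 and 16 lines}, arXiv:2610.25868.

\bibitem[BK]{BK} M.~Barakat and L.~K\"uhne, \emph{Computing the nonfree
locus of the moduli space of arrangements and Terao's freeness conjecture},
Math. Comp. \textbf{92} (2023).

\bibitem[C]{C} M.~Cuntz, \emph{Free, not recursively free and non rigid
arrangements}, arXiv:1406.6154.

\bibitem[CH]{CH} M.~Cuntz and T.~Hoge, \emph{Free but not recursively free
arrangements}, Proc. Amer. Math. Soc. \textbf{143} (2015), 35--40.

\bibitem[ER]{ER} P.~H.~Edelman and V.~Reiner, \emph{Free hyperplane
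arrangements between $A_{n-1}$ and $B_n$}, Math. Z. \textbf{215} (1994).

\bibitem[FV]{FV} D.~Faenzi and J.~Vall\`es, \emph{Logarithmic bundles and
line arrangements, an approach via the standard construction},
J. London Math. Soc. \textbf{90} (2014).

\bibitem[HRS]{HRS} T.~Hoge, G.~R\"ohrle and A.~Schauenburg, \emph{Inductive
and recursive freeness of localizations of multiarrangements},
arXiv:1501.06312.

\bibitem[J]{J} B.~Jaros{\l}awski, \emph{On Terao's conjecture for at most
nine planes}, arXiv:2610.40028.

\bibitem[M]{M} P.~M\"ucksch, \emph{Recursively free reflection
arrangements}, arXiv:1512.00867.

\bibitem[OT]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes},
Grundlehren Math. Wiss. \textbf{300}, Springer, 1992.

\bibitem[Ox]{Ox} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford
University Press, 2011.

\bibitem[To]{To} \c{S}.~Toh\u{a}neanu, \emph{Free arrangements with low
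exponents}, arXiv:1707.07091.

\bibitem[Y]{Y} S.~Yuzvinsky, \emph{The first two obstructions to the
freeness of arrangements}, Trans. Amer. Math. Soc. \textbf{335} (1993).

\bibitem[Z]{Z} G.~M.~Ziegler, \emph{Multiarrangements of hyperplanes and
their freeness}, Contemp. Math. \textbf{90} (1989).

\end{thebibliography}
\end{document}
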